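# Active Flux in several dimensions: instability with edge values, optimal convergence with edge moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the classical Cartesian Active Flux method, which stores point values on the edges, is exponentially unstable for two-dimensional advection in directions close to a mesh axis. This holds for the one-step method, and for the semi-discrete method with tensor-product polynomials of every degree. We then prove that storing edge moments instead gives a convergent method. For smooth solutions of nonlinear symmetrizable systems in up to three dimensions, including the Euler equations, it has the optimal order $p+1$ with $p^d$ unknowns per cell. This is one order more than discontinuous Galerkin with the same number of unknowns. The proof starts from an exact equivalence with discontinuous Galerkin, valid for all linear systems, dimensions and orders.

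## 1. Previous results

Active Flux (AF) goes back to van Leer [2] and to Eymann and Roe [3]. On Cartesian meshes it is used as a one-step method [4, 5] and as a method of lines [6, 7, 8]. The following was known.

* **One dimension.** For linear advection, the gain of one order over the truncation error was analysed by Zeng [9]. Energy stability on uniform periodic meshes is proved in [10].
* **Equivalence with discontinuous Galerkin (DG).** Extending an observation of Roe, Barsukow, Klingenberg and Krotsch [1] identify AF with DG in one dimension. In two dimensions they treat third-order scalar advection, after replacing edge midpoint values by edge averages. They leave multidimensional systems and nonlinear problems open.
* **The classical scheme in two dimensions.** Its stability for advection is supported by numerical eigenvalue computations [5, 8]. Maeng observed a loss of order for mesh-aligned advection; see [7, §3.2].
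* **Nonlinear problems.** There are results on bound preservation and entropy inequalities, and conditional theorems of Lax–Wendroff type [7, 11]. To my knowledge there is no error estimate for AF applied to a nonlinear system. For DG such estimates are available [12].

This paper addresses the underlying question: is multidimensional AF stable, and does it converge with the extra order?

## 2. Schemes and results

We work on $\mathbb T^d=(\mathbb R/\mathbb Z)^d$ with a Cartesian mesh, uniform of width $h$ unless stated otherwise. Fix $p\ge2$.

In one dimension, $V$ is the space of continuous piecewise polynomials of degree $\le p$, and $W$ is the space of discontinuous ones of degree $\le p-1$. The degrees of freedom of a cell, rescaled to $[0,1]$, are the value $v(1)$ and the moments $\int_0^1x^kv$ for $0\le k\le p-2$.

In $d$ dimensions we use $V_h=V^{\otimes d}$ with the tensor products of these degrees of freedom. For a bounded Borel function $g$, let $\Pi g\in V_h$ have the same degrees of freedom as $g$. We write $\partial^L,\partial^R$ for left and right derivatives, $w^L,w^R$ for left and right limits, and $[w]=w^L-w^R$.

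Consider a system of $m$ equations
$$u_t+F(u)=0,\qquad F(u)=\sum_{j=1}^dA_j(u)\partial_ju,\qquad A_j=f_j'.$$
Split $A_j^\pm=\frac12(A_j\pm Q_j)$. Upwinding is $Q_j=|A_j|$, and Lax–Friedrichs splitting is $Q_j=\alpha_jI$. The **tensor scheme** is
$$\partial_tu_h+F_h(u_h)=0,\qquad F_h(v)=\Pi\sum_j\Big(A_j^+(v)\partial_j^Lv+A_j^-(v)\partial_j^Rv\Big)+\gamma\sum_jT_jv, \tag{1}$$
with $u_h(0)=\Pi u(0)$. A subscript $j$ on a one-dimensional operator means that it acts in $x_j$. For $\gamma=0$ this is the usual AF scheme when $d=1$, and it extends the edge-average scheme of [1].

The last term, with a constant $\gamma\ge0$, is an optional penalty that **vanishes for $p=2$**. For $2\le k\le p-1$, let $\psi_k$ be the continuous piecewise polynomial of degree $\le p$ on the unit mesh, supported in $[-1,1]$, such that
$$\int\psi_k'w=[w^{(k-1)}](0)\quad\text{for all piecewise polynomials $w$ of degree}\le p-1.$$
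It exists because the right side vanishes for $w=1$. Taking $w=x$ gives $\int\psi_k=0$. Thus
$$Tv=\sum_{\text{nodes }x_i}\ \sum_{k=2}^{p-1}h^{k-1}[v^{(k)}](x_i)\,\psi_k\Big(\frac{x-x_i}h\Big)$$
is local and conservative.

The **classical scheme** is (1) with $d=2$ and $\gamma=0$, with the edge moments replaced by values at $p-1$ symmetrically placed interior points of each edge. For linear problems this is the scheme of [6, 7] when $p=2$, and GenAF$(M_\square)$ of [8] in general.

The **classical one-step scheme** for advection [5] has $p=2$. It updates point values by tracing characteristics. It updates averages by flux integrals, computed exactly or by Simpson's rule in space and time.

### Theorem 1 (nonlinear systems)

*Let $d\le3$ and let $u$ be a smooth solution on $[0,t_*]$. On a neighbourhood of its range, assume that the $A_j$ are smooth, that the $Q_j$ and a symmetrizer $H_0$ are Lipschitz, and that*
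$$H_0,\ H_0A_j,\ H_0Q_j\ \text{ are symmetric},\qquad H_0>0,\quad H_0Q_j>0. \tag{S}$$
*Assume also that*
$$p=2,\quad\text{or}\quad\gamma>0,\quad\text{or}\quad\text{all $A_j$ are invertible}. \tag{N}$$
*Then, for small $h$, the tensor scheme satisfies*
$$\sup_{t\le t_*}\|u-u_h\|_{L^2}\le Ch^{p+1}.$$
*There is $c_0>0$ such that any explicit three-stage third-order Runge–Kutta method with $\Delta t\le c_0h$ gives an error at most $C(h^{p+1}+\Delta t^3)$.*

For the Euler equations, (S) holds with the entropy Hessian as $H_0$, both for local Lax–Friedrichs splitting and for upwinding with an entropy fix on all fields. So the third-order tensor scheme converges for every smooth periodic flow without vacuum, including flows with sonic and stagnation points. With $\gamma>0$ the same holds for every $p$. DG with the same number of unknowns has degree $p-1$, so its $L^2$ order is at most $p$.

### Theorem 2 (linear systems)

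*Let $A_j,Q_j$ be constant, $\gamma=0$, and $d,p$ arbitrary. Put $Bv=v'+\int_{\mathbb T}v$ and $\mathcal B=B^{\otimes d}$.*

**(a)** *On any tensor-product mesh, $\mathcal B:V_h\to W^{\otimes d}$ is a bijection. A function $u_h$ solves (1) if and only if $\mathcal Bu_h$ solves the DG scheme with fluxes $A_j^+w^L+A_j^-w^R$.*

**(b)** *If $A_j,Q_j$ are symmetric and $Q_j\ge0$, then $\|\mathcal Bu_h\|_{L^2}$ is nonincreasing on any such mesh. The same holds, for every $\Delta t$, for the one-step scheme that applies the exact evolution and then $\Pi$. This norm dominates the maximum norm.*

**(c)** *If moreover $-Q_j\le A_j\le Q_j$ and the mesh is uniform, smooth solutions satisfy $\sup_{t\le t_*}\|u-u_h\|_{L^2}\le Ch^{p+1}$.*

Part (c) covers pure upwinding for acoustics and for Maxwell's equations, where $Q_j$ is singular.

### Theorem 3 (the classical schemes are unstable)

*Consider $u_t+a_1u_x+a_2u_y=0$. In each case below, every sufficiently fine mesh carries a mode growing at least like $e^{ct/h}$, with $c>0$ independent of $h$. Moreover, for each $t_*>0$ there are $C^\infty$ data with $\limsup_{h\to0}\|u_h(t_*)\|_{L^2}=\infty$.*

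**(a)** *The classical scheme with $p=2$, $a_j\ne0$ and $Q_j=\alpha_j>0$, when $\alpha_1^3/a_1^2$ and $\alpha_2^3/a_2^2$ differ by a factor larger than $800$. If $\alpha_1=\alpha_2$, it suffices that $|a_2|\le|a_1|/20$. For upwinding, it suffices that $|a_2|\le|a_1|/220$.*

**(b)** *The classical upwind scheme with any $p\ge2$ and velocity $(1,b)$, for all sufficiently small $b>0$. This persists under any Runge–Kutta method of order at least $2p-1$ with fixed $\Delta t/h$.*

**(c)** *The classical one-step scheme with Courant numbers $(\nu,b)$, for any $\nu\in(0,1)\setminus\{\frac12\}$ and all sufficiently small $b>0$.*

Parts (a) and (b) carry over to the Euler equations linearized about a uniform flow, because the entropy perturbation satisfies the scalar scheme.

The instability is slow and is exhibited only in narrow sectors, so it does not contradict published computations. It does show that the analogue of Theorem 1 for the classical scheme is false.

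**Scope.** Boundaries, shocks, triangles and the serendipity spaces of [8] for $p\ge3$ are not treated. For nonlinear problems with a vanishing characteristic speed, two cases remain open: pure upwinding, and $p\ge3$ with $\gamma=0$.

## 3. Equivalence with DG: proof of Theorem 2(a), (b)

The map used in [1] depends on the numerical flux. We use differentiation instead, as in the DG method of Hu and Shu for Hamilton–Jacobi equations [13]. It intertwines both upwind directions at once, so the $A_j$ need not commute.

In one dimension put
$$D^+=\Pi\partial^L,\qquad D^-=\Pi\partial^R,\qquad D^c=\tfrac12(D^++D^-),\qquad S=\tfrac12(D^+-D^-).$$
For $w\in W$, the cellwise derivative $w'$ has degree $\le p-2$. Integration by parts on each cell therefore gives
$$((\Pi g)',w)=\sum_{\text{nodes}}g\,[w]-(g,w'). \tag{2}$$
Hence $G^+w=(\Pi w^L)'$ and $G^-w=(\Pi w^R)'$ are the DG derivatives with left and right traces. Since $G^\pm1=0$ and $\int D^\pm v=0$, we have
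$$BD^\pm=G^\pm B.$$
The map $B$ is injective and $\dim V=\dim W$. For constant coefficients,
$$F_h=\sum_jL_j,\qquad L_j=A_j^+D_j^++A_j^-D_j^-+\gamma T_j=A_jD_j^c+Q_jS_j+\gamma T_j.$$
Taking tensor products proves (a).

Put $\langle v,z\rangle=(Bv,Bz)$. By (2) and the definition of $T$,
$$\langle D^cv,z\rangle=-\langle v,D^cz\rangle,\qquad \langle Sv,z\rangle=\frac12\sum_{\text{nodes}}[v'][z'],\qquad \langle Tv,z\rangle=\sum_{\text{nodes}}\sum_{k=2}^{p-1}h^{2k-2}[v^{(k)}][z^{(k)}]. \tag{3}$$
So in the tensor inner product $A_jD_j^c$ is skew and $Q_jS_j\ge0$. This proves the first claim of (b).

For $g\in H^1$, (2) gives $B\Pi g=P_WBg$, where $P_W$ is the $L^2$ projection onto $W$. Thus $\Pi$ does not increase $\|\mathcal B\cdot\|_{L^2}$. The exact evolution preserves this norm, because it is unitary on $L^2$ and commutes with $\mathcal B$.

Finally, $\mathcal B$ is a Fourier multiplier of modulus $\prod_j\max(1,2\pi|k_j|)$. So $\|\mathcal Bv\|_{L^2}$ dominates $\|v\|_{H^1}$ and, by Cauchy–Schwarz, $\|v\|_\infty$. ∎

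## 4. A smooth symmetrizer

The energy of Theorem 2 does not extend directly to variable coefficients, since commuting $\mathcal B$ with $A_j(x)\partial_j$ produces derivatives that it does not control. We convert it into an energy equivalent to $L^2$. This follows the symmetrizer strategy of Kreiss [14], although the scheme need not be dissipative in his sense.

Set $h=1$. Identify a piecewise polynomial wave $v(x+1)=e^{i\xi}v(x)$ with its degrees of freedom on $[0,1]$, a vector in $\mathbb C^p$. Then $D^\pm$ and $T$ become matrices that are trigonometric polynomials in $\xi$. Give $\mathbb C^p$ the inner product
$$\langle v,z\rangle_\xi=(v',z')_{L^2(0,1)}\quad(\xi\notin2\pi\mathbb Z),\qquad \langle v,z\rangle_0=(Bv,Bz)_{L^2(0,1)}.$$
The Hermitian versions of (3) hold, with one node per period.

Let $\mathbf 1\in\mathbb C^p$ represent the constant function $1$. Put $\pi v=v-\bar v\mathbf 1$, where $\bar v$ is the cell average.

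Let $\mathcal A$ be the set of tuples $\mathbf a=(H_0,H_0A_j,H_0Q_j)$ satisfying (S) and (N). It is open in a Euclidean space $\mathbb R^M$ of tuples of symmetric matrices. Let $L(\mathbf a,\xi)$ be the symbol of $\sum_jL_j$, acting on $\mathbb C^m\otimes(\mathbb C^p)^{\otimes d}$.

**Lemma 4.** *The spectrum of $L(\mathbf a,\xi)$ lies in $\operatorname{Re}\mu\ge0$. If $\xi_j=0$, then $L$ commutes with $\pi_j$, and its spectrum on the range of $\pi_j$ lies in $\operatorname{Re}\mu>0$.*

*Proof.* Use the tensor product of $H_0$ and the inner products $\langle\cdot,\cdot\rangle_{\xi_j}$. By (3), the Hermitian part of $L$ is $\sum_j(Q_jS_j+\gamma T_j)$, a sum of nonnegative terms. This gives the first claim.

The matrices $D^\pm(0)$ and $T(0)$ annihilate constants and have mean-zero range. This gives the commutation.

Now suppose that $\xi_j=0$, $v=\pi_jv$, $Lv=\mu v$ and $\operatorname{Re}\mu=0$. Then $S_jv=0$ and $\gamma T_jv=0$. In particular $J_jv=0$, where $Jv=\frac12[v']$.

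We claim that $v$ is $C^{p-1}$ in $x_j$. If $p=2$ or $\gamma>0$, this is immediate from (3). Otherwise $A_j$ is invertible, and
$$A_jD_j^cv=\mu v-\sum_{i\ne j}L_iv.$$
The operator $J_j(D_j^c)^k$ commutes with $A_j$ and with $L_i$ for $i\neq j$. Applying it to this equation shows inductively that $J_j(D_j^c)^kv=0$ for all $k$. Since $D^cz=z'$ whenever $[z']=0$, the claim follows.

A $C^{p-1}$ function of period one that is a polynomial of degree $\le p$ on $[0,1]$ is constant. Hence $v=\pi_jv=0$. ∎

**Proposition 5.** *There is a smooth positive definite Hermitian matrix $H(\mathbf a,\xi)$ on $\mathcal A\times(\mathbb R/2\pi\mathbb Z)^d$ such that $HL+L^*H\ge0$.*

*Proof.* By a partition of unity, it suffices to construct $H$ on a small box around a given point $(\mathbf a^0,\xi^0)$. Let $I=\{j:\xi_j^0=0\}$.

Let $\mathcal R(\mathbf a,\xi)$ be the Riesz projection for those eigenvalues of $L$ that are purely imaginary at the given point. It is smooth on the box, and the remaining eigenvalues have real parts bounded below by a positive constant.

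Let $j\in I$. On the hyperplane $\xi_j=0$, the product $\pi_j\mathcal R$ is a continuous family of projections. By Lemma 4 it vanishes at the given point. Therefore
$$\pi_j\mathcal R=0\quad\text{on }\{\xi_j=0\},\qquad j\in I. \tag{4}$$

Let $\partial(\xi)$ be differentiation, mapping $\mathbb C^p$ to the polynomials of degree $\le p-1$ in $L^2(0,1)$. It is invertible for $\xi\notin2\pi\mathbb Z$. Near $\xi=0$ factor it as
$$\partial(\xi)=\xi\,Y(\xi)\Lambda(\xi),\qquad \Lambda(\xi)=1-\pi+\frac\pi\xi,\qquad Y(\xi)=\partial(\xi)\Big(\frac{1-\pi}\xi+\pi\Big).$$
Since $\partial(0)\mathbf 1=0$, the map $Y$ is smooth. It is invertible at $0$: it maps the range of $\pi$ onto the mean-zero polynomials, and
$$\int_0^1Y(0)\mathbf 1=\lim_{\xi\to0}\frac{1-e^{-i\xi}}\xi=i.$$

Off the hyperplanes, define
$$X=\Big(\prod_{j\in I}\xi_j\Big)^{-1}\Big(H_0^{1/2}\otimes\partial(\xi_1)\otimes\dots\otimes\partial(\xi_d)\Big)\mathcal R .$$
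By the factorization, $X$ is a smooth invertible matrix times $\prod_{j\in I}\Lambda_j(\xi_j)\,\mathcal R$.

Expand this last product. Each term containing $1/\xi_j$ also contains $\pi_j$, so by (4) its numerator vanishes on $\xi_j=0$. Repeated use of Hadamard's lemma shows that $X$ extends smoothly to the box. Since $\Lambda^{-1}=1-\pi+\xi\pi$ is bounded, we also have $|Xv|\ge c|\mathcal Rv|$.

Off the hyperplanes, $|Xv|^2$ is a positive multiple of the energy of $\mathcal Rv$ used in Lemma 4. Since $\mathcal R$ commutes with $L$, it follows that $\operatorname{Re}(XLv,Xv)\ge0$. By continuity this holds on the whole box.

For the remaining eigenvalues, define
$$v^*H'v=\int_0^\infty|e^{-tL}(1-\mathcal R)v|^2\,dt.$$
This matrix is smooth, and $H'L+L^*H'=(1-\mathcal R)^*(1-\mathcal R)\ge0$. Then $H=X^*X+H'$ has the required properties. ∎

## 5. Proof of Theorem 1

### 5.1 Stability with variable coefficients

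Let $e_k$ be the vector of degrees of freedom of $e\in V_h$ in the cell with centre $x_k$. In this section $\|e\|^2=h^d\sum_k|e_k|^2$. This norm is uniformly equivalent to the $L^2$ norm.

Let $\mathbf a_k\in\mathcal A$ be the parameters at $u(x_k,t)$. They lie in a fixed compact set, are Lipschitz in $t$, and satisfy $|\mathbf a_{k+n}-\mathbf a_k|\le C|n|h$. For a smooth symbol $P=\sum_nP_n(\mathbf a)e^{in\cdot\xi}$, put
$$(\operatorname{Op}(P)e)_k=\sum_nP_n(\mathbf a_k)e_{k+n}.$$
Then $L_h=h^{-1}\operatorname{Op}(L)$ is the scheme with coefficients frozen cell by cell.

**Lemma 6.** *For small $h$ there are inner products $(\cdot,\cdot)_t$, uniformly equivalent to the $L^2$ product and uniformly Lipschitz in $t$, such that $\operatorname{Re}(L_he,e)_t\ge-C\|e\|^2$.*

*Proof.* The coefficients $P_n$ and their derivatives decay rapidly in $n$. Hence $\operatorname{Op}(P)$ is uniformly bounded, and in operator norm
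$$\operatorname{Op}(P)^*=\operatorname{Op}(P^*)+O(h),\qquad \operatorname{Op}(P)\operatorname{Op}(\tilde P)=\operatorname{Op}(P\tilde P)+O(h).$$
We also need the Lax–Nirenberg inequality [15]:
$$P=P^*\ge0\quad\Longrightarrow\quad\operatorname{Re}(\operatorname{Op}(P)e,e)\ge-Ch\|e\|^2. \tag{5}$$
Our coefficients are only Lipschitz in $x$, so we prove (5) by localizing in $\mathbf a$.

Take a real even $g\in C_c^\infty(\mathbb R^M)$ with $\int g^2=1$, and set
$$z_k^{\mathbf b}=h^{-M/4}g\big((\mathbf a_k-\mathbf b)/\sqrt h\big)\,e_k.$$
For small $h$ this vanishes unless $\mathbf b$ lies in a fixed compact subset of $\mathcal A$. The discrete Fourier transform gives $\sum_{k,n}(z_k^{\mathbf b})^*P_n(\mathbf b)z^{\mathbf b}_{k+n}\ge0$. Integrating in $\mathbf b$ gives $\sum_{k,n}e_k^*K_{k,n}e_{k+n}\ge0$, where
$$K_{k,n}=\int P_n(\mathbf a_k-\sqrt h\,y)\,g(y)g(y+\delta)\,dy,\qquad \delta=\frac{\mathbf a_{k+n}-\mathbf a_k}{\sqrt h}=O(|n|\sqrt h).$$
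Since $g$ is even,
$$\int g(y)g(y+\delta)\,dy=1+O(|\delta|^2),\qquad \int y\,g(y)g(y+\delta)\,dy=O(|\delta|).$$
Taylor's formula then gives $K_{k,n}=P_n(\mathbf a_k)+O\big(h(1+|n|^2)\|P_n\|_{C^2}\big)$. Summing over $n$ proves (5).

Let $\mathcal H$ be the Hermitian part of $\operatorname{Op}(H)$, and put $(e,z)_t=(\mathcal He,z)$. Applying (5) to $H-c$, for small $c>0$, gives uniform positivity. Applying it to $HL+L^*H$ gives the inequality. Lipschitz dependence on $t$ is inherited from $\mathbf a_k$. ∎

### 5.2 Gaining one order

The truncation error of $\Pi u$ is only $O(h^p)$. We remove its leading term by a corrector, in the spirit of [16, 17].

**Lemma 7.** *Let $w$ range over a bounded subset of $C^{p+2}$, with values in a compact set on which the hypotheses of Theorem 1 hold. There are $Z_h[w]\in V_h$ such that $U_h[w]=\Pi w+h^{p+1}Z_h[w]$ satisfies*
$$\|F_h(U_h[w])-\Pi F(w)\|_\infty\le Ch^{p+1}.$$
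*Uniformly in $h$, the map $Z_h$ is bounded and Lipschitz from $C^{p+1}$ to $L^\infty$.*

*Proof.* On the unit mesh, $\beta=(\Pi-1)x^{p+1}/(p+1)!$ is continuous and has period one. For frozen coefficients consider the cell problem
$$\big(A_jD^c(0)+Q_jS(0)+\gamma T(0)\big)\Phi_j=-\big(A_j^+\Pi\partial^L\beta+A_j^-\Pi\partial^R\beta+\gamma T\beta\big). \tag{6}$$
The unknown $\Phi_j$ is a matrix-valued element of $V$ of period one.

The right side has mean zero. By Lemma 4 with $d=1$, there is a unique mean-zero solution. It depends smoothly on $\mathbf a$, so it is a Lipschitz function $\Phi_j(w,\cdot)$ of the state. Define
$$Z_h[w]=\Pi\sum_j\Phi_j\big(w(x),x_j/h\big)\,\partial_j^{p+1}w(x).$$
This map is bounded and Lipschitz as stated.

Fix a cell $k$. Let $\tau$ be the Taylor polynomial of $w$ of total degree $p+1$ at its centre, and let $c_j=\partial_j^{p+1}\tau$. The operator $\Pi$ reproduces every monomial of $\tau$ except the $x_j^{p+1}$. So on this cell and its neighbours,
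$$U_h[w]=\tau+h^{p+1}\sum_j(\beta+\Phi_j)(x_j/h)\,c_j+\rho .$$
Here $\Phi_j$ is frozen at the centre, and $\rho$ is a piecewise polynomial of size $O(h^{p+2})$.

It follows that $U_h[w]-w$, $\nabla(\tau-w)$, $\nabla\rho$ and $T_j\rho$ are all $O(h^{p+1})$. Substitute into (1). Up to $O(h^{p+1})$, the degrees of freedom of $F_h(U_h[w])-\Pi F(w)$ in cell $k$ are those of
$$h^p\sum_j\Big(\big(A_j^+\Pi\partial^L+A_j^-\Pi\partial^R+\gamma T\big)(\beta+\Phi_j)\Big)(x_j/h)\,c_j,$$
with coefficients frozen at the centre. This vanishes by (6). ∎

### 5.3 The semi-discrete estimate

Suppose that $U$ and $U+e$ in $V_h$ are within $O(h)$ of $u(t)$ in the maximum norm, and that $\nabla U=O(1)$. Write
$$A_j^+(U+e)\partial_j^L(U+e)-A_j^+(U)\partial_j^LU=A_j^+(U+e)\partial_j^Le+\big(A_j^+(U+e)-A_j^+(U)\big)\partial_j^LU,$$
and similarly for $A_j^-$.

On cell $k$ we have $A_j^\pm(U+e)=A_j^\pm(u(x_k,t))+O(h)$. The one-sided derivatives of $e$ there are bounded by $C/h$ times its neighbouring degrees of freedom. Hence
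$$\|F_h(U+e)-F_h(U)-L_he\|\le C\|e\|, \tag{7}$$
and the same estimate holds in the maximum norm.

Take $U=U_h[u(t)]$ and $e=u_h-U$. By Lemma 7, $e(0)=O(h^{p+1})$ and $U_t+F_h(U)=O(h^{p+1})$ for almost every $t$. As long as $\|e\|_\infty\le h$, Lemma 6 and (7) give
$$\frac d{dt}\|e\|_t^2\le C\big(\|e\|_t^2+h^{2p+2}\big).$$
Gronwall's inequality yields $\|e\|\le Ch^{p+1}$. Therefore
$$\|e\|_\infty\le Ch^{p+1-d/2}\le Ch^{3/2}<h$$
for small $h$. By continuation, the solution exists and satisfies the estimate on $[0,t_*]$. Since $U-u=O(h^{p+1})$, the first assertion follows.

### 5.4 Runge–Kutta time stepping

Let $R(z)=1+z+z^2/2+z^3/6$. We use Tadmor's theorem [18]: there is an absolute constant $c>0$ such that, on any finite-dimensional inner product space,
$$\operatorname{Re}(Kv,v)\ge0\ \text{ for all }v,\quad\|K\|\le c\quad\Longrightarrow\quad\|R(-K)\|\le1.$$
Apply it to $K=\Delta t(L_h+C)$ in the inner product of Lemma 6. For $\Delta t\le c_0h$ it gives
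$$\|R(-\Delta tL_h)\|_t\le1+C\Delta t.$$

Apply one Runge–Kutta step to the differential equation itself, starting from $u(t_n)$. Its stages $w^{(i)}$ equal $u(t_n)+O(\Delta t)$ in $C^{p+2}$. By the order conditions, its result is $u(t_{n+1})+O(\Delta t^4)$.

By Lemma 7, the functions $U_h[w^{(i)}]$ satisfy the discrete stage equations up to $O(\Delta t\,h^{p+1})$. Likewise $U_h[u(t_{n+1})]$ satisfies the final update up to $\Delta t\,O(h^{p+1}+\Delta t^3)$.

Put $e^n=u_h^n-U_h[u(t_n)]$ and assume $\|e^n\|_\infty\le h$. Since $\Delta tL_h$ is bounded, (7) shows successively that all stage errors are $O(h)$ in the maximum norm. So (7) applies at each stage, with $L_h$ frozen at $t_n$, and gives
$$e^{n+1}=R(-\Delta tL_h)e^n+\Delta t\,O\big(\|e^n\|+h^{p+1}+\Delta t^3\big).$$
Consequently,
$$\|e^{n+1}\|_{t_{n+1}}\le(1+C\Delta t)\|e^n\|_{t_n}+C\Delta t\,(h^{p+1}+\Delta t^3).$$
The discrete Gronwall inequality gives the error bound. It also gives $\|e^{n+1}\|_\infty\le Ch^{3/2}<h$, which closes the induction. ∎

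**Remark (a version without integrals).** Let $f_j=f_j^++f_j^-$ be a smooth flux splitting with Jacobians $A_j^\pm$, and let $\mathcal I$ be Gauss–Lobatto interpolation onto $V_h$. Theorem 1 also holds for
$$F_h(v)=\sum_j\big(D_j^+\mathcal If_j^+(v)+D_j^-\mathcal If_j^-(v)+\gamma T_jv\big).$$
Estimate (7) follows because $f_j^\pm(U+e)-f_j^\pm(U)=\big(A_j^\pm(u(x_k,t))+O(h)\big)e$ near cell $k$.

For Lemma 7, note that $\beta$ vanishes at the Lobatto points, so $\mathcal I=\Pi$ on polynomials of total degree $p+1$. The proof then goes through with $A_j^\pm c_j$ replaced by $\partial_j^{p+1}f_j^\pm(w)$ on the right side of the cell problem for $\Phi_jc_j$.

For $p=d=2$ and global Lax–Friedrichs splitting, this differs from the unlimited scheme of [7] only in the edge update.

## 6. Proof of Theorem 2(c)

**The cell problem.** The condition $-Q_j\le A_j\le Q_j$ implies $\operatorname{ran}A_j\subset\operatorname{ran}Q_j$. By (2), $\beta'$ is orthogonal to polynomials of degree $\le p-1$ on each cell. Hence each column of the right side of (6) has the form $\psi y$ with $y\in\operatorname{ran}Q_j$, where $\psi$ has nodal value one and zero moments.

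If $v$ lies in the kernel of the adjoint of $A_jD^c(0)+Q_jS(0)$, then (3) gives $Q_j[v']=0$. By (2), $\langle\psi y,v\rangle_0=y\cdot[v']=0$. So (6) is solvable, and the computation in Lemma 7 applies.

**An estimate of order $p$.** Define the one-dimensional operators
$$Z_jg=\Pi\big(\Phi_j(x/h)g^{(p+1)}\big),\qquad \varrho_j=L_j(\Pi+h^{p+1}Z_j)-\Pi A_j\partial .$$
Regard them as maps $H^{p+3}(\mathbb T)\to H^1(\mathbb T)$. By Lemma 7 and the inverse inequality, $\varrho_j$ and $h^{p+1}Z_j$ have norm $O(h^p)$, while $\Pi$ and $L_j\Pi$ have norm $O(1)$.

Let $Z_j$ and $\varrho_j$ act in $x_j$, with $\Pi$ acting in the other variables. Then $U=\Pi u+h^{p+1}\sum_jZ_ju$ has residual
$$\sum_j\varrho_ju+h^{p+1}\sum_j\Big(\partial_t+\sum_{i\ne j}L_i\Big)Z_ju .$$
Componentwise, each term is a tensor product of the operators above, with one factor of norm $O(h^p)$, applied to a smooth function. So the residual is $O(h^p)$ in the norm $\|\mathcal B\cdot\|_{L^2}$. The same is true of $U-\Pi u$.

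By (b) and Duhamel's formula, $e=u_h-\Pi u$ satisfies $\|\nabla e\|_{L^2}\le Ch^p$. The backward difference quotient $\delta_j$ commutes with the equation, the scheme and $\Pi$. Applying the same argument to $\delta_ju$ gives $\|\nabla\delta_je\|_{L^2}\le Ch^p$.

**The extra order.** Let $\bar e$ be the cell averages of $e$. For each cell, let $\eta_j$ be the average of $e$ over its right face in direction $j$, minus the mean of the two adjacent cell averages. The Poincaré and trace inequalities give
$$\|e-\bar e\|_{L^2}\le Ch\|\nabla e\|_{L^2}\le Ch^{p+1},\qquad \|\delta_j\eta_j\|_{L^2}\le Ch\|\nabla\delta_je\|_{L^2}\le Ch^{p+1}.$$
Both $u_h$ and $\Pi u$ satisfy the exact balance law on each cell. Therefore
$$\bar e_t+\sum_jA_j\delta_j^0\bar e=-\sum_jA_j\delta_j\eta_j,\qquad \bar e(0)=0,$$
where $\delta_j^0$ is the centred difference quotient. The operator $\sum_jA_j\delta_j^0$ is skew, so $\|\bar e\|_{L^2}\le Ch^{p+1}$. ∎

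## 7. Proof of Theorem 3

It suffices to find one frequency at which the symbol has an eigenvalue with negative real part, or the amplification matrix has an eigenvalue outside the closed unit disc. By continuity, every fine mesh then carries a mode growing at least like $e^{ct/h}$.

The statement about smooth data follows from this. Using rescaled bump functions dual to the degrees of freedom, a bounded mode is the interpolant of data with $C^r$ norms $O(h^{-r})$. So the maps $u(0)\mapsto u_h(t_*)$ are not equicontinuous on $C^\infty$, and the Banach–Steinhaus theorem applies.

From now on $h=1$. We describe $V_h$ by its tensor degrees of freedom, which is only a change of basis.

### 7.1 Part (a)

Measure the phase of each unknown at the centre of its cell, edge or vertex. Put $s=2\sin(\xi/2)$ and $c=\cos(\xi/2)$. The one-dimensional scheme acts on the pair (average, nodal value) by
$$\begin{pmatrix}0&ias\\3ias-6\alpha c&\ -2iasc+\alpha(2+4c^2)\end{pmatrix}.$$
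Half the jump of the derivative is the row vector $J=(-6c,\ 2+4c^2)$. The characteristic equation is
$$\mu^2-\mu\big(\alpha(4+2\cos\xi)-2ia\sin\xi\big)+3a^2s^2+6ia\alpha\sin\xi=0.$$
Its small root and the corresponding eigenvector $r=(1,\mu/(ias))$ satisfy
$$\mu=ia\xi+\frac{a^2\xi^4}{72\alpha}+O(\xi^5),\qquad Jr=-\frac{ia\xi^3}{12\alpha}+O(\xi^4).$$

In two dimensions, the classical and tensor schemes differ only in the tangential part of the edge-average update. The classical scheme applies Simpson's rule to the derivative along the edge, using upwinded derivatives at the two endpoints. Compared with the tensor scheme, this adds
$$\tfrac16\big((\alpha+a)e^{-i\xi/2}+(\alpha-a)e^{i\xi/2}\big)J=\Big(\frac{\alpha c}3-\frac{ias}6\Big)J,$$
acting on the pair (edge average, vertex value).

Let $\mu_j,r_j$ be the one-dimensional quantities in direction $j$. Then $r_1\otimes r_2$ is an eigenvector of the tensor scheme with eigenvalue $\mu_1+\mu_2$. In the classical scheme it leaves a defect $f_1$ on horizontal edges and $f_2$ on vertical edges, where
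$$f_j=-\frac{ia_j\xi_j^3}{36}+O(|\xi|^4).$$

Keep the cell average equal to one. Correct the vertical edge average, the horizontal edge average and the vertex value by $E_1$, $E_2$ and $N$. The cell-average equation gives the exact eigenvalue
$$\mu=\mu_1+\mu_2+ia_1s_1E_1+ia_2s_2E_2. \tag{8}$$
Up to terms $O(|\xi|\,|(E_1,E_2,N)|)$, the other three equations are
$$6\alpha_1E_1+2\alpha_2(N-E_1)=-f_2,$$
$$6\alpha_2E_2+2\alpha_1(N-E_2)=-f_1,$$
$$\alpha_1(N-E_2)+\alpha_2(N-E_1)=0.$$
This system is nonsingular. So zero is a simple eigenvalue at $\xi=0$, and the corrections are $O(|\xi|^3)$. With $\theta_j=\alpha_j/(\alpha_1+\alpha_2)$, the solution is, up to $O(|\xi|^4)$,
$$6\alpha_1E_1=-f_2+\tfrac12(\theta_1f_1-\theta_2f_2),\qquad 6\alpha_2E_2=-f_1-\tfrac12(\theta_1f_1-\theta_2f_2).$$

Put $X_j=a_j\xi_j/\alpha_j$ and $k_j=\alpha_j^3/a_j^2$. Then (8) becomes $\mu=i(a_1\xi_1+a_2\xi_2)+q+O(|\xi|^5)$, where
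$$432\,q=k_1X_1^3\big((6+\theta_1)X_1-(2+\theta_1)X_2\big)+k_2X_2^3\big((6+\theta_2)X_2-(2+\theta_2)X_1\big).$$
The scheme is unstable if this quartic form is negative somewhere.

* At $(X_1,X_2)=(1,4)$ we have $432q\le-2k_1+1600k_2$. This is negative if $k_1>800k_2$. The case $k_2>800k_1$ is symmetric.
* If $\alpha_1=\alpha_2$, then at $(10,3)$ we have $864q=115000k_1-297k_2$. This is negative if $k_2\ge400k_1$.
* For upwinding, $k_j=|a_j|$. At $(1,3)$ we have $432q=-2\theta_1k_1+(432+54\theta_2)k_2$. This is negative if $k_1\ge220k_2$. ∎

### 7.2 A perturbation argument for (b) and (c)

Let $P$ be the projection of $\mathbb C^p$ onto the nodal-value coordinate. Fix the frequency $\eta$ in $y$, and let $\xi$ be the frequency in $x$. Let $K(\xi,b)$ be the symbol in case (b), and the identity minus the amplification matrix in case (c). It is a trigonometric polynomial in $\xi$ and a polynomial in $b\in[0,\frac12]$.

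It has two properties.

1. At $b=0$, the $y$-moments evolve by the one-dimensional AF scheme. The traces on horizontal mesh lines evolve by the same scheme with $\Pi$ replaced by Lagrange interpolation at the vertices and edge points. Thus
$$K(\xi,0)=K_1(\xi)\otimes(1-P)+K_2(\xi)\otimes P.$$
2. For data independent of $x$, the cell moments and horizontal traces are updated by the one-dimensional AF scheme in $y$. Its symbol is $bD^+(\eta)+O(b^2)$.

Both properties also hold with Simpson fluxes, because the flux integrals that do not cancel are then computed exactly.

We show in §7.3 and §7.4 that zero is an algebraically simple eigenvalue of $K_1(0)$ and $K_2(0)$, with eigenvector $\mathbf 1$. Let $\mu_l(\xi)$ be its analytic continuation for $K_l(\xi)$. Choose right and left eigenvectors $r_l,\ell_l$ with $\ell_lr_l=1$ and $r_l(0)=\mathbf 1$. Then $\ell_1(0)$ is the cell average. Put
$$r=r_1\otimes(1-P)+r_2\otimes P,\qquad \ell=\ell_1\otimes(1-P)+\ell_2\otimes P.$$

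Let $\mathcal R$ be the Riesz projection for the $p$ eigenvalues of $K$ near zero. These are the eigenvalues of the analytic matrix $\mathcal N=(\ell\mathcal Rr)^{-1}\ell K\mathcal Rr$. At the origin $\ell K=0$ and $Kr=0$, so property 2 gives
$$\partial_b\mathcal N(0,0)=\ell\,(\partial_bK)\,r=D^+(\eta).$$
Together with property 1, this yields
$$\mathcal N=\mu_1(\xi)+\big(\mu_2(\xi)-\mu_1(\xi)\big)P+bD^+(\eta)+O(b|\xi|+b^2). \tag{9}$$

**Lemma 8.** *Let $\zeta\ne0$, with $\zeta$ imaginary if $p=2$. There are $\eta\in\mathbb R$ and $\tau>0$ such that $D^+(\eta)+\tau\zeta P$ has an eigenvalue $\mu_*$ with $\operatorname{Re}\mu_*<0$.*

*Proof.* Let $m_k$ be the moments of $v$. The zeroth moment of $v'$ is $(1-e^{-i\eta})v(1)$. For $k\ge1$, its $k$th moment is $v(1)-km_{k-1}$. So the moment block of $D^+(\eta)$ is nilpotent, and
$$\det(\mu-D^+(\eta)-\tau\zeta P)=\chi(\mu)-\tau\zeta\mu^{p-1},\qquad \chi(\mu)=\det(\mu-D^+(\eta)).$$

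Only the nodal column depends on $\eta$. Expanding along the zeroth row gives $\chi(0)=c'(1-e^{-i\eta})$ with a real constant $c'$. We have $c'\ne0$, because $D^+v=0$ forces $v'=0$.

As $\tau\to\infty$, Hurwitz's theorem gives eigenvalues $\mu$ such that $\tau^{1/(p-1)}\mu$ tends to any prescribed root of
$$z^{p-1}=c'(1-e^{-i\eta})/\zeta.$$
For $p\ge3$ these roots sum to zero, and $\eta$ can be chosen so that none is imaginary. One of them then has negative real part. For $p=2$, one of $\eta=\pm\pi/2$ works. ∎

### 7.3 Part (b)

On the cell $[0,1]$, both one-dimensional schemes have the form
$$K_lv=v'+\kappa g_l,\qquad \kappa=[v'](0),$$
where $g_l$ has exact degree $p$, $g_l(0)=1$ and $g_l(1)=0$. The Radau polynomial $g_1$ is orthogonal to polynomials of degree $\le p-2$. The polynomial $g_2$ is a multiple of $(1-x)\omega$, where $\omega$ has degree $p-1$ and vanishes at the edge points.

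Unlike $g_1$, the polynomial $g_2$ is not orthogonal to all polynomials of degree $\le p-2$. If it were, then $x\omega$ would be too, by symmetry. Then $\omega$ would be orthogonal to all polynomials of degree $\le p-1$, including itself.

If $v'+\kappa g_l$ is constant, comparing degrees gives $\kappa=0$. For periodic $v$ this forces $v$ to be constant. So zero is an algebraically simple eigenvalue of $K_l(0)$. The same argument shows $\mu_l(\xi)\ne0$ for small $\xi\ne0$.

Drop the index $l$. The eigenvalue equation $\mu v-v'=\kappa g$ gives $v=\kappa\sum_kg^{(k)}\mu^{-k-1}$. Multiplying the equation by $e^{-\mu x}$ and integrating gives
$$e^{i\xi-\mu}-1=-\frac{\mu^{p+1}\int_0^1ge^{-\mu x}\,dx}{g^{(p)}+O(\mu)} .$$
Let $\sigma$ be the least index with $\int_0^1x^\sigma g\ne0$. Then $\mu-i\xi$ vanishes to order exactly $p+1+\sigma$. Consequently,
$$\mu_1=i\xi+O(\xi^{2p}),\qquad \mu_2=i\xi+c(i\xi)^n+O(\xi^{n+1}),$$
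with $c$ real and nonzero, and $p+1\le n\le2p-1$. For $p=2$ we have $n=3$.

Apply Lemma 8 with $\zeta=ci^n$, and choose $\xi=(\tau b)^{1/n}$. Then $\xi^{2p}=o(b)$. By (9), $K$ has an eigenvalue
$$i\xi+b\mu_*+o(b),$$
whose real part is negative for small $b>0$.

A Runge–Kutta method of order at least $2p-1$ has stability function $e^z+O(z^{2p})$. With $\lambda=\Delta t/h$, it amplifies this mode by a factor of modulus $1-\lambda b\operatorname{Re}\mu_*+o(b)>1$. ∎

### 7.4 Part (c)

At $\xi=0$, the one-dimensional AF step preserves the average $\bar v$ and sends the nodal value $v_0$ to $v_0+6\nu(1-\nu)(\bar v-v_0)$.

Let $v_{1/2}$ be the midpoint value and put $\nu'=\min(\nu,1-\nu)$. The interpolating step is
$$v_0\mapsto v_0+4\nu(1-\nu)(v_{1/2}-v_0),\qquad v_{1/2}\mapsto v_{1/2}+4\nu'^2(v_0-v_{1/2}).$$
So zero is a simple eigenvalue of both $K_l(0)$, and $\ell_2(0)v=\nu'v_0+(1-\nu')v_{1/2}$.

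Let $\varphi$ be the periodic extension of $x(x-\frac12)(x-1)$ from $[0,1]$. Near this cell, both interpolants of $e^{i\xi x}$ equal $e^{i\xi x}-(i\xi)^3\varphi/6+O(\xi^4)$. Shift by $\nu$ and pair with the left eigenvectors. This gives
$$\mu_l=1-e^{-i\nu\xi}+\frac{(i\xi)^3}6\,\ell_l(0)\big(\varphi(\cdot-\nu)\big)+O(\xi^4).$$
For $l=1$ the cubic term vanishes, since $\varphi$ has mean zero. For $l=2$,
$$\nu'\varphi(-\nu)+(1-\nu')\varphi(\tfrac12-\nu)=\tfrac14\nu(1-\nu)(1-2\nu)\ne0.$$

Apply Lemma 8 with $\zeta=-i\nu(1-\nu)(1-2\nu)/24$, and choose $\xi=(\tau b)^{1/3}$. By (9), the amplification matrix has an eigenvalue $e^{-i\nu\xi}-b\mu_*+o(b)$. Its modulus is $1-b\operatorname{Re}\mu_*+o(b)$, which exceeds one for small $b>0$. ∎

## References

1. W. Barsukow, C. Klingenberg, S. Krotsch, *On the equivalence of semi-discrete Active Flux and Discontinuous Galerkin methods and a comparison of their performance*, arXiv:2603.18160.
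2. B. van Leer, *Towards the ultimate conservative difference scheme IV*, J. Comput. Phys. 23 (1977).
3. T. Eymann, P. Roe, *Multidimensional Active Flux schemes*, 21st AIAA CFD Conference (2013).
4. W. Barsukow, J. Hohm, C. Klingenberg, P. Roe, *The Active Flux scheme on Cartesian grids and its low Mach number limit*, J. Sci. Comput. 81 (2019).
5. E. Chudzik, C. Helzel, D. Kerkmann, *The Cartesian grid Active Flux method: linear stability and bound preserving limiting*, Appl. Math. Comput. 393 (2021).
6. R. Abgrall, W. Barsukow, C. Klingenberg, *A semi-discrete Active Flux method for the Euler equations on Cartesian grids*, J. Sci. Comput. (2025).
7. J. Duan, W. Barsukow, C. Klingenberg, *Active flux methods for hyperbolic conservation laws – flux vector splitting and bound-preservation*, arXiv:2411.00065.
8. W. Barsukow, P. Chandrashekar, C. Klingenberg, L. Lechner, *A generalized Active Flux method of arbitrarily high order in two dimensions*, arXiv:2502.05101.
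9. X. Zeng, *Linear hybrid-variable methods for advection equations*, Adv. Comput. Math. 45 (2019).
10. W. Barsukow, C. Klingenberg, L. Lechner, J. Nordström, S. Ortleb, H. Ranocha, *Stability of the Active Flux method in the framework of summation-by-parts operators*, BIT 66 (2026); arXiv:2507.11068.
11. R. Abgrall, Y. Liu, *Construction of entropy satisfying Active Flux-type methods*, arXiv:2607.25111.
12. J. Luo, C.-W. Shu, Q. Zhang, *A priori error estimates to smooth solutions of the third order Runge–Kutta discontinuous Galerkin method for symmetrizable systems of conservation laws*, ESAIM: M2AN 49 (2015).
13. C. Hu, C.-W. Shu, *A discontinuous Galerkin finite element method for Hamilton–Jacobi equations*, SIAM J. Sci. Comput. 21 (1999).
14. H.-O. Kreiss, *On difference approximations of the dissipative type for hyperbolic differential equations*, Comm. Pure Appl. Math. 17 (1964).
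15. P. Lax, L. Nirenberg, *On stability for difference schemes; a sharp form of Gårding's inequality*, Comm. Pure Appl. Math. 19 (1966).
16. G. Strang, *Accurate partial difference methods II. Non-linear problems*, Numer. Math. 6 (1964).
17. W. Cao, Z. Zhang, Q. Zou, *Superconvergence of discontinuous Galerkin methods for linear hyperbolic equations*, SIAM J. Numer. Anal. 52 (2014).
18. E. Tadmor, *From semidiscrete to fully discrete: stability of Runge–Kutta schemes by the energy method II*, in Collected Lectures on the Preservation of Stability under Discretization, SIAM (2002).
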